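\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\begin{center} {\bf A Short Proof of the Formula for the Distance Between Riffle Shuffles With and Without a Cut}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}


\bigskip

{\bf Abstract}: Fulman found three exact expressions for the total variation distance between a $k$-riffle shuffle of $n$ cards and a random cut followed by a $k$-riffle shuffle, and used them to show that the distance is close to $n/(4k)$ for $k \geq n$. We give a shorter proof which uses no Eulerian generating functions and no moment calculations. The distance is attained on the event that the top card stays above the bottom card, and the chance of this event under each shuffle is found by summing one binomial identity twice.

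\section{Introduction}

The standard model for mixing a deck of $n$ cards is the $k$-riffle shuffle, in which the deck is split into $k$ packets of multinomial sizes and the packets are interleaved uniformly at random. Write $\pi(i)$ for the final position of the card which began in position $i$, and $d(\pi)$ for the number of descents of $\pi$, that is, of indices $i<n$ with $\pi(i)>\pi(i+1)$. Bayer and Diaconis \cite{BD} showed that the law of $\pi$ is
\[ R_{k,n}(\pi) = \frac{1}{k^n} \binom{n+k-d(\pi)-1}{n}. \]
If the deck is first cut at a uniform position, the law becomes \cite{F1}
\[ C_{k,n}(\pi) = \frac{1}{nk^{n-1}} \binom{n+k-cd(\pi)-1}{n-1}. \]
Here $cd(\pi)$, the number of cyclic descents, is $d(\pi)+1$ if $\pi(n)>\pi(1)$ and is $d(\pi)$ otherwise. For either procedure, $r$ repetitions with $k=2$ have the same effect as one application with $k=2^r$, and about $\frac{3}{2}\log_2 n$ repetitions are needed to mix the deck.

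Fulman \cite{F2} discovered that the two procedures approach each other sooner, after about $\log_2 n$ repetitions. His main result consists of three formulas for the total variation distance
\[ \|R_{k,n}-C_{k,n}\| = \frac{1}{2} \sum_{\pi \in S_n} |R_{k,n}(\pi)-C_{k,n}(\pi)|, \]
together with the upper and lower bounds which follow from them (Theorems 3.4 and 3.6 of \cite{F2}; we refer throughout to the arXiv version). With it he transfers information about statistics such as the longest increasing subsequence from one shuffle to the other.

The proof in \cite{F2} first writes the distance in terms of the first two moments of $cd$. Most of the work lies in evaluating these moments, which is done by differentiating the generating function of the Eulerian numbers twice and extracting coefficients. We know of no other proof. Descents under these shuffles are studied further in \cite{F3}, by generating functions and Stein's method.

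The point of this paper is that the moments are not needed. The distance equals $R_{k,n}(E)-C_{k,n}(E)$, where
\[ E = \{ \pi \in S_n : \pi(n)>\pi(1) \} \]
is the event that the original top card finishes above the original bottom card. Moreover, once denominators are cleared, the riffle shuffle weight of $\pi$ is a partial sum of its weights under shuffles with cuts. The sum stops at $k$ if $\pi \in E$ and at $k-1$ if not. Adding this identity over $S_n$ gives $C_{k,n}(E)$, and adding it over $E$ then gives $R_{k,n}(E)$.

The other ingredients are not new. Grouping permutations by cyclic shifts is the method of \cite{F1} and \cite{F2}, and the bijection between these groups and $S_{n-1}$ appears in Petersen \cite{P}. Equation (\ref{diff}) below is a compact form of a two-case calculation in \cite{F2}. We also follow \cite{F2} in passing from power sums to Bernoulli numbers, in the proof of the upper bound, and in using Euler's formula for $\zeta(m)$ in the lower bound. In that last step a single triangle inequality replaces two alternating series and an asymptotic estimate.

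The paper is arranged as follows. Section \ref{shifts} fixes notation and proves the known counting facts which we use. Section \ref{distance} proves the binomial identity, the three formulas and the bounds.

\section{Shuffling and Cyclic Shifts} \label{shifts}

Throughout, $n \geq 2$ and $k \geq 1$ are integers, and $\binom{a}{b}=0$ for $0 \leq a<b$. Let $\chi$ be the indicator function of $E$, so that $cd=d+\chi$. It is convenient to clear denominators and set
\[ r_k(\pi) = k^n R_{k,n}(\pi), \qquad c_k(\pi) = nk^{n-1} C_{k,n}(\pi). \]
For $X \subseteq S_n$, the symbols $r_k(X)$ and $c_k(X)$ denote sums over $X$. The Eulerian number $A_{m,j}$ counts the elements of $S_m$ with $j-1$ descents. The {\it class} of $\pi$ is the set of the $n$ cyclic shifts of the word $\pi(1) \cdots \pi(n)$.

The next lemma is known (see \cite{BD}, \cite{F1}, \cite{P}). Its second part says only that $R_{k,n}$ and $C_{k,n}$ have total mass one. We include a proof to keep the argument self-contained.

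\begin{lemma} \label{count}
\begin{enumerate}
\item On each class $cd$ takes a constant value $j$, with $0<j<n$. Exactly $j$ members of such a class lie in $E$, and there are $A_{n-1,j}$ such classes.
\item $r_k(S_n)=k^n$ and $c_k(S_n)=nk^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof} Write $\pi$ around a circle, so that $cd(\pi)$ counts the gaps across which the entries decrease. A member of the class is obtained by breaking the circle at one of its $n$ gaps, and it lies in $E$ exactly when that gap is a decrease. Each class has a unique member of the form $\sigma(1) \cdots \sigma(n-1)\, n$ with $\sigma \in S_{n-1}$, and this member has $d(\sigma)+1$ cyclic descents. This proves part 1.

Sort a word $w \in \{1,\ldots,k\}^n$, breaking ties from left to right. This gives the unique $\pi$ for which $w_{\pi(1)} \leq \cdots \leq w_{\pi(n)}$ with strict inequality at every descent of $\pi$. The number of words giving $\pi$ is $\binom{n+k-d(\pi)-1}{n}$, so $r_k(S_n)=k^n$. The same count with $n-1$ in place of $n$, together with part 1, gives
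\[ c_k(S_n) = n \sum_{\sigma \in S_{n-1}} \binom{n+k-d(\sigma)-2}{n-1} = nk^{n-1}. \qedhere \]
\end{proof}

We also use two classical facts about the Bernoulli numbers $B_m$, for which see Section 6.5 of \cite{GKP}. Our convention is $B_1=-\frac{1}{2}$, $B_2=\frac{1}{6}$, $B_4=-\frac{1}{30}$, and $B_m=0$ for odd $m \geq 3$. With $(m)_t=m(m-1)\cdots(m-t+1)$, the formula for sums of powers reads
\begin{equation} \label{powers}
\sum_{s=1}^{k-1} \left( \frac{s}{k} \right)^m = \frac{k}{m+1} - \frac{1}{2} + \sum_{t=1}^{m-1} \frac{B_{t+1}\,(m)_t}{(t+1)!\,k^t} \qquad (m \geq 1),
\end{equation}
and Euler's formula is
\begin{equation} \label{euler}
\frac{|B_m|}{m!} = \frac{2\zeta(m)}{(2\pi)^m} \qquad (m \geq 2 \mbox{ even}).
\end{equation}

\section{The Effect of a Cut} \label{distance}

Lemma \ref{key} is the identity described in the introduction.

\begin{lemma} \label{key} If $\pi$ has $j$ cyclic descents, then
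\[ r_k(\pi) - \chi(\pi) c_k(\pi) \ = \ \frac{k-j}{n}\, c_k(\pi) \ = \ \sum_{s=1}^{k-1} c_s(\pi). \]
\end{lemma}

\begin{proof} Put $m=n+k-j-1$, so that $c_k(\pi)=\binom{m}{n-1}$ and $r_k(\pi)=\binom{m+\chi(\pi)}{n}$. All three expressions equal $\binom{m}{n}$. For the first this is Pascal's rule, and for the second it is $\binom{m}{n}=\frac{m-n+1}{n}\binom{m}{n-1}$. The third is $\sum_{i=n-j}^{m-1} \binom{i}{n-1}$, which is $\binom{m}{n}$ because $n-j \leq n-1$. \end{proof}

We can now prove Theorem 3.4 of \cite{F2}.

\begin{theorem} \label{formula} For $n \geq 2$ and $k \geq 1$,
\begin{align*}
\|R_{k,n}-C_{k,n}\| & = \frac{1}{nk^n} \sum_{j=1}^{n-1} j(n-j) A_{n-1,j} \binom{n+k-j-1}{n-1} \\
& = \frac{1}{k^n} \left( k^n - \frac{k^{n+1}}{n} + (n+1) \sum_{s=1}^{k-1} s^n - k(n-1) \sum_{s=1}^{k-1} s^{n-1} \right) \\
& = \sum_{t=1}^{n-2} \frac{B_{t+1}}{k^t} \left( \frac{(n)_t}{t!} + \frac{(n-1)_t}{(t+1)!} \right) + \frac{(n+1)B_n}{k^{n-1}}.
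\end{align*}
\end{theorem}

\begin{proof} The first equality of Lemma \ref{key} rearranges to
\begin{equation} \label{diff}
k^n \big( R_{k,n}(\pi)-C_{k,n}(\pi) \big) = \left( \chi(\pi) - \frac{cd(\pi)}{n} \right) c_k(\pi).
\end{equation}
This is nonnegative on $E$ and nonpositive off $E$. Both measures have mass one, so
\begin{equation} \label{event}
\|R_{k,n}-C_{k,n}\| = R_{k,n}(E)-C_{k,n}(E) = \frac{1}{k^n} \left( r_k(E) - \frac{k}{n}\, c_k(E) \right).
\end{equation}
Sum (\ref{diff}) over $E$, one class at a time. By Lemma \ref{count}, each of the $A_{n-1,j}$ classes with $j$ cyclic descents contributes $j(1-\frac{j}{n})\binom{n+k-j-1}{n-1}$. This is the first formula.

For the second formula, use Lemma \ref{key} in the form
\[ r_k = c_1 + \cdots + c_{k-1} + \chi c_k. \]
Summing over $S_n$ gives, for every $k \geq 1$,
\[ c_k(E) = k^n - n \sum_{s=1}^{k-1} s^{n-1}. \]
Summing over $E$, where $\chi=1$, then gives
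\[ r_k(E) = c_1(E) + \cdots + c_k(E) = \sum_{s=1}^{k} s^n - n \sum_{s=1}^{k-1} (k-s) s^{n-1}. \]
Substituting these two values in (\ref{event}) gives the second formula.

The third formula is a rewriting of the second. Apply (\ref{powers}) with $m=n$ and $m=n-1$. The terms outside the sums over $t$ add up to
\[ 1 - \frac{k}{n} + (n+1) \left( \frac{k}{n+1} - \frac{1}{2} \right) - (n-1) \left( \frac{k}{n} - \frac{1}{2} \right) = 0. \]
For $1 \leq t \leq n-2$, the coefficient of $\frac{B_{t+1}}{(t+1)!\,k^t}$ is
\[ (n+1)(n)_t - (n-1)(n-1)_t = (t+1)(n)_t + (n-1)_t, \]
since $(n-t)(n)_t=n(n-1)_t$. The index $t=n-1$ occurs only for $m=n$, and contributes $(n+1)B_n/k^{n-1}$. \end{proof}

For example, when $n=3$ one has $E=\{123,132,213\}$, $c_1(E)=1$ and $c_2(E)=5$. Hence $r_2(E)=6$ and $\|R_{2,3}-C_{2,3}\|=\frac{6}{8}-\frac{5}{12}=\frac{1}{3}$.

Next we prove Theorem 3.6 of \cite{F2}, and show in addition that the Bernoulli term can be removed from the lower bound. That bound is stated in \cite{F2} with no restriction on $n$, but the hypothesis $n \geq 3$ is necessary. For $n=2$ the distance is $\frac{1}{2k}$, which is the Bernoulli term alone.

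\begin{theorem} \label{bounds}
\begin{enumerate}
\item For $n \geq 2$ and $k \geq 1$,
\[ \|R_{k,n}-C_{k,n}\| \leq \frac{n}{4k}. \]
Thus the distance is at most $e^{-c}$ once $k \geq ne^{c}/4$.
\item For $k \geq n \geq 3$,
\[ \|R_{k,n}-C_{k,n}\| \geq .24\, \frac{n-1}{k} + \frac{(n+1)B_n}{k^{n-1}}. \]
The last term tends to $0$ as $n \rightarrow \infty$, uniformly in $k \geq n$, and the inequality remains true if this term is deleted.
\end{enumerate}
\end{theorem}

\begin{proof} By Lemma \ref{count}, the first formula of Theorem \ref{formula} is the average under $C_{k,n}$ of $cd(\pi)(n-cd(\pi))/(nk)$. This quantity never exceeds $n/(4k)$, which proves part 1.

For part 2 we use the third formula. Its $t=1$ term is $\frac{3n-1}{12k} > \frac{n-1}{4k}$. To bound the others, put $u_m=(m+1)|B_m|/m!$. Then $u_4=\frac{1}{144}$, and (\ref{euler}) gives $u_{m+2} \leq u_m/4$ for even $m \geq 4$, because $\zeta$ is decreasing. Hence $\sum_{m \geq 3} u_m \leq \frac{1}{108}$.

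Since $k \geq n$, we have $(n-1)_t \leq (n)_t \leq (n-1)k^{t-1}$ for $2 \leq t \leq n-1$. So the term with index $t \geq 2$ has absolute value at most $u_{t+1} \frac{n-1}{k}$. The last term has absolute value $u_n (n)_{n-1}/k^{n-1} \leq u_n \frac{n-1}{k} \leq u_n$, which tends to $0$. With or without its last term, the third formula is therefore at least
\[ \left( \frac{1}{4} - \frac{1}{108} \right) \frac{n-1}{k} > .24\, \frac{n-1}{k}. \qedhere \]
\end{proof}

The applications in Section 3 of \cite{F2}, to increasing subsequences, descents and the position of one card, follow from part 1 as they do there. We close by recording a consequence of (\ref{diff}) which is also useful for events of small probability.

\begin{cor} For every $X \subseteq S_n$,
\[ |R_{k,n}(X)-C_{k,n}(X)| \leq \frac{n-1}{k}\, C_{k,n}(X). \]
\end{cor}

\begin{proof} Equation (\ref{diff}) says that $R_{k,n}-C_{k,n}=\frac{n\chi-cd}{k}\, C_{k,n}$, and $|n\chi-cd| \leq n-1$. Now sum over $X$. \end{proof}

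\end{document}
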